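\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\AsN{\operatorname{AsN}}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\ii{\mathrm i}
\newcommand\cC{\mathcal C}
\newcommand\norm[1]{\|#1\|}
\newcommand\OL{O_{L^1}}

\begin{document}

\title[Subcritical susceptibility by counting forest edges]
{The susceptibility of subcritical random graphs, by counting forest edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson and Luczak found the asymptotic mean and variance of the
susceptibility of $G(n,p)$ throughout the subcritical range, and proved a
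law of large numbers and a central limit theorem for it. We give a short,
elementary derivation of all four results from one exact identity, obtained
by counting the edges of a spanning forest. The identity also gives the
joint asymptotic normality of the higher power sums of the component sizes,
with the covariances that Janson and Luczak conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $G$ be a graph on $n$ vertices whose components $\cC_1,\cC_2,\dots$ have
sizes $a_1,a_2,\dots$, and put
\begin{equation}
 S_k=S_k(G):=\sum_i a_i^k,\qquad k\ge1.
\end{equation}
The \emph{susceptibility} of $G$ is $\chi(G):=S_2/n$, the average number of
vertices that can be reached from a vertex.

For the Erd\H os--R\'enyi graph $G(n,p)$, the susceptibility is governed by
the few largest components in the critical and supercritical cases. In the
\emph{subcritical case} $1-np\gg n^{-1/3}$ many components contribute, and
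the behaviour is described by the two main theorems of Janson and Luczak
\cite[Theorems 1.1 and 1.3]{JL}. Our aim is to prove these theorems more
simply. The first comes out with explicit constants.

\begin{theorem}\label{T1}
Let $n\ge1$ and $0\le p<1/n$. Then $\chi=\chi(G(n,p))$ satisfies
\begin{gather}
 \frac1{1-np}\Bigl(1-\frac{1}{n(1-np)^3}\Bigr)\le\E\chi\le\frac1{1-np},
 \label{t1e}\\
 \Var\chi\le\frac3{n(1-np)^5},\label{t1v}\\
 \E\bigl((1-np)\chi-1\bigr)^2\le\frac4{n(1-np)^3}.\label{t1l}
\end{gather}
Hence $(1-np)\chi=1+O_{\mathrm p}\bigl((n(1-np)^3)^{-1/2}\bigr)$, uniformly
in $n$ and $p$, and $(1-np)\chi\to1$ in probability when
$n(1-np)^3\to\infty$.
\end{theorem}

Limits are taken as $n\to\infty$, and $X_n\sim\AsN(\mu_n,\sigma_n^2)$ means
that $(X_n-\mu_n)/\sigma_n$ converges in law to a standard normal variable.

\begin{theorem}\label{T2}
Let $0<p=p(n)<1/n$ with $n(1-np)^3\to\infty$. Then
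$\Var\chi\sim2p/(1-np)^5$. Moreover, provided $n^2p\to\infty$,
\begin{equation*}
 \chi\sim\AsN\Bigl(\frac1{1-np},\ \frac{2p}{(1-np)^5}\Bigr).
\end{equation*}
\end{theorem}

The condition $n^2p\to\infty$ is necessary. Without it, along a subsequence,
the graph has no edges with probability bounded away from $0$. The condition
is omitted in \cite[Theorem 1.3]{JL}, but it is assumed in
\cite[Theorem 5.9]{JL}, from which that theorem is deduced.

The proofs in \cite{JL} follow the random graph process in time. The mean is
found from differential inequalities and Harris' inequality. Normality comes
from a functional limit theorem for martingales, and the asymptotic variance
from a separate study of the effect of adding a vertex. The leading term for
$np$ bounded away from $1$ is also contained in the work of Spencer and
Wormald \cite{SW}. R\'ath \cite{Rath} later gave a short proof of the
estimate for the mean, and of a second order term, using an exact formula for
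the law of one component; he does not treat the fluctuations of $\chi$. Chen
and R\"ollin \cite{CR} brought Stein's method to the subcritical
susceptibility and related statistics, as an application of their general
theory of Stein couplings.

We keep $n$ and $p$ fixed. A spanning tree of $\cC_i$ has $a_i-1$ edges, so
$S_2-n=\sum_i(a_i-1)a_i$ is a sum over the edges of a spanning forest. If the
forest is chosen greedily, each edge indicator in this sum can be averaged
out. The result is an identity containing an arbitrary test function
(Lemma~\ref{Lid}). A constant test function gives Theorem~\ref{T1}
(Sections \ref{Sexp}--\ref{Svar}), an exponential one gives normality
(Section~\ref{Snormal}), and a linear one gives the asymptotic variance
(Section~\ref{Svar2}). The deepest outside result used in these proofs is the
continuity theorem for characteristic functions.

Section~\ref{Sborel}, which is not needed for the two theorems, treats all
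$S_k$ jointly. It recovers \cite[Theorem 5.10]{JL} and proves
\cite[Conjecture 5.11]{JL}.

\begin{remark}
Several ingredients are borrowed. Lemma~\ref{Lneg} and its short proof are
from \cite[Lemma 3.1(i) and Theorem 4.1]{JL}. The greedy forest is Kruskal's
\cite{Kruskal}, and cutting a tree at a marked edge is a classical device in
tree enumeration. Forcing an indicator to equal $1$ is the usual step in size
biasing, see \cite{GR}. Deducing normality from $\E Wf(W)\approx\E f'(W)$ is
Stein's idea \cite{Stein}, which we use with characteristic functions as
Tikhomirov \cite{Tikh} did. What we add is Lemma~\ref{Lid}, and the
observation that it replaces all the machinery described above.
\end{remark}

\section{Preliminaries}\label{Sprel}

From now on $G=G(n,p)$ with $0\le p<1/n$, and
\begin{equation*}
 \gl:=np,\qquad \eps:=1-\gl,\qquad N:=n\eps^3,\qquad s_k:=\E S_k .
\end{equation*}
Implicit constants may depend on indices such as $k$, but never on $n$ or
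$p$. We write $\norm X_2:=(\E|X|^2)^{1/2}$. Let
\begin{equation*}
 S_{k,l}:=\sum_{i\ne j}a_i^ka_j^l=S_kS_l-S_{k+l},
 \qquad
 Q_k:=\frac12\sum_{l=1}^{k-2}\binom{k-1}{l}S_{l+1,k-l}.
\end{equation*}
Thus $Q_2=0$, $Q_3=S_{2,2}$ and $Q_4=3S_{2,3}$. Since $S_1=n$, the binomial
theorem gives
\begin{equation}\label{binom}
 \sum_{i<j}a_ia_j(a_i+a_j)^{k-1}=nS_k-S_{k+1}+Q_k,\qquad k\ge2.
\end{equation}
If $F=F(G)$ is a complex-valued function of the multiset of component sizes,
let $\Delta_{ij}F$ be its increment when $\cC_i$ and $\cC_j$ are merged.

\begin{lemma}\label{Lid}
For each $k\ge2$ there is a random variable $R_k$ with $0\le R_k\le S_{k+1}$
such that, for every such $F$,
\begin{equation}\label{id}
 \E\bigl[(\eps S_k-S_{k-1}-pQ_k+pR_k)F\bigr]
 =p\E\sum_{i<j}a_ia_j(a_i+a_j)^{k-1}\Delta_{ij}F .
\end{equation}
\end{lemma}

\begin{proof}
Fix an ordering of the $\binom n2$ pairs $e$ of vertices. Let $I_e$ indicate
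that $e$ is an edge of $G$, and let $J_e$ indicate that the ends of $e$ are
not connected by the edges of $G$ that precede $e$. The pairs with $I_eJ_e=1$
form the greedy spanning forest of $G$, which has $a_i-1$ edges in $\cC_i$.
So, if $c_e$ is the size of the component of $G+e$ containing $e$,
\begin{equation*}
 (S_k-S_{k-1})F(G)=\sum_i(a_i-1)a_i^{k-1}F(G)
 =\sum_e I_e\cdot J_e\,c_e^{k-1}F(G+e).
\end{equation*}
Both $J_e$ and $G+e$ are determined by the pairs other than $e$. Hence
\begin{equation}\label{avg}
 \E\bigl[(S_k-S_{k-1})F\bigr]=p\E\sum_eJ_e\,c_e^{k-1}F(G+e).
\end{equation}
Each of the $a_ia_j$ pairs between two components $\cC_i$ and $\cC_j$ has
$J_e=1$, $c_e=a_i+a_j$ and $F(G+e)=F+\Delta_{ij}F$. A pair inside $\cC_i$ has
$c_e=a_i$ and $F(G+e)=F$. The pairs inside components therefore contribute
$R'F$, where $R'$ does not depend on $F$ and
$0\le R'\le\sum_i\binom{a_i}2a_i^{k-1}\le S_{k+1}$. Now \eqref{avg} and
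\eqref{binom} give \eqref{id} with $R_k:=S_{k+1}-R'$.
\end{proof}

\begin{lemma}\label{Lneg}
For $k,l\ge1$ we have $\E S_{k,l}\le s_ks_l$ and $\Var S_k\le s_{2k}$.
\end{lemma}

\begin{proof}
Deleting vertices cannot increase $S_l$. The event that a vertex set $A$ is a
component depends only on pairs that meet $A$, so it is independent of $G-A$.
Thus
\begin{equation*}
 \E S_{k,l}=\sum_A|A|^k\,\P(A\text{ is a component})\,\E S_l(G-A)\le s_ks_l .
\end{equation*}
In particular $\E S_k^2=\E S_{k,k}+s_{2k}\le s_k^2+s_{2k}$.
\end{proof}

\section{The expectation}\label{Sexp}

With $F=1$, the identity \eqref{id} reads
\begin{equation}\label{mean}
 \eps s_k=s_{k-1}+p\E Q_k-p\E R_k,\qquad k\ge2.
\end{equation}

\begin{lemma}\label{Lsk}
We have $s_2\le n/\eps$, $s_3\le n/\eps^3$ and $s_4\le3n/\eps^5$. For every
$k\ge2$, $s_k=O(n\eps^{3-2k})$.
\end{lemma}

\begin{proof}
Drop $R_k$ from \eqref{mean} and apply Lemma~\ref{Lneg}. As $\eps+np=1$, we
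obtain in turn
\begin{equation*}
 \eps s_2\le n,\qquad
 \eps s_3\le s_2+ps_2^2\le\frac n{\eps^2},\qquad
 \eps s_4\le s_3+3ps_2s_3\le\frac{3n}{\eps^4}.
\end{equation*}
For larger $k$, induction shows that $s_{k-1}$ and the terms
$ps_{l+1}s_{k-l}$ with $1\le l\le k-2$ are all $O(n\eps^{4-2k})$. Hence so is
$\eps s_k$.
\end{proof}

For $k=2$, \eqref{mean} says that $n-\eps s_2=p\E R_2$, which lies between
$0$ and $ps_3\le\eps^{-3}$. Dividing by $n$, we get
\begin{equation}\label{echi}
 0\le1-\eps\E\chi\le1/N .
\end{equation}

\section{The variance}\label{Svar}

\begin{proof}[Proof of Theorem~\ref{T1}]
The estimate \eqref{t1e} is \eqref{echi}. Lemmas \ref{Lneg} and \ref{Lsk}
give $\Var\chi\le s_4/n^2\le3/(n\eps^5)$, which is \eqref{t1v}. Finally,
$1-\eps\E\chi$ lies in $[0,1]$, so its square too is at most $1/N$. Adding
$\Var(\eps\chi)\le3/N$ gives \eqref{t1l}. The remaining statements follow by
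Chebyshev's inequality.
\end{proof}

For Theorem~\ref{T2} we also need concentration of $S_3$. Put
\begin{equation*}
 X_2:=\eps S_2/n,\qquad X_3:=\eps^3S_3/n,\qquad T:=\eps^4S_{2,3}/n^2 .
\end{equation*}

\begin{lemma}\label{LT}
If $N\ge1$, then $\norm{X_3-1}_2$ and $\E|T-1|$ are $O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Since $Q_3-R_3\ge S_2^2-2S_4$, \eqref{mean} gives
$\eps s_3\ge s_2+ps_2^2-2ps_4$. Multiply by $\eps^2/n$ and use
Lemma~\ref{Lsk} and \eqref{echi} to get
\begin{equation*}
 1\ge\E X_3\ge\eps\E X_2+\gl(\E X_2)^2-6/N\ge1-8/N .
\end{equation*}
Also $\Var X_3\le\eps^6s_6/n^2=O(1/N)$, which proves the first bound. Next,
\begin{equation*}
 T-1=(X_2-1)X_3+(X_3-1)-\eps^4S_5/n^2 ,
\end{equation*}
where the last term has mean $O(1/N)$. The second bound follows from the
first, \eqref{t1l} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Asymptotic normality}\label{Snormal}

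In the rest of the paper $p>0$ and $N\ge1$. Let
\begin{equation*}
 \sigma^2:=\frac{2n^2p}{\eps^5},\qquad
 W:=\frac{S_2-n/\eps}{\sigma},\qquad
 U:=\frac{pR_2}{\eps\sigma}.
\end{equation*}
Note that $\eps^4\sigma=\sqrt{2\gl N}$. Since $0\le R_2\le S_3$, we have
$0\le U\le\gl X_3/\sqrt{2\gl N}$, and so by Lemma~\ref{LT}
\begin{equation}\label{U}
 \norm U_2=O(N^{-1/2}).
\end{equation}

\begin{lemma}\label{Lstein}
For every $C^2$ function $f:\mathbb R\to\mathbb C$,
\begin{equation}\label{stein}
 \bigl|\E\bigl[(W+U)f(W)-Tf'(W)\bigr]\bigr|
 \le\frac{3\sup|f''|}{\sqrt{2\gl N}} .
\end{equation}
\end{lemma}

\begin{proof}
Take $k=2$ and $F=f(W)$ in \eqref{id}. The left side is
$\eps\sigma\E[(W+U)f(W)]$. Since $\Delta_{ij}W=2a_ia_j/\sigma$, Taylor's
formula shows that the right side differs from
$(2p/\sigma)\E[S_{2,3}f'(W)]$ by at most $(2p/\sigma^2)\E S_{3,4}\sup|f''|$.
Divide by $\eps\sigma$, and use $2p/(\eps\sigma^2)=\eps^4/n^2$ and
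$\E S_{3,4}\le s_3s_4\le3n^2/\eps^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, normality]
Either $\gl\ge1/2$ or $\eps\ge1/2$, so
$\gl N\ge\min(N/2,\,n^2p/8)\to\infty$. Let $\varphi(t):=\E e^{\ii tW}$, and
take $f(w)=e^{\ii tw}$ in \eqref{stein}. By Lemma~\ref{LT} and \eqref{U},
\begin{equation}\label{ode}
 \varphi'(t)=\ii\E\bigl[We^{\ii tW}\bigr]
 =-t\varphi(t)+O\bigl((1+t^2)(\gl N)^{-1/2}\bigr).
\end{equation}
Thus the derivative of $e^{t^2/2}\varphi(t)$ tends to $0$ uniformly on
bounded intervals. As $\varphi(0)=1$, we conclude that
$\varphi(t)\to e^{-t^2/2}$ for every $t$. This is the assertion, because
$\chi=S_2/n$.
\end{proof}

\begin{remark}
Lemma~\ref{Lstein} also gives a rate. Let $\xi$ be standard normal. For
$h\in C^1$ with $|h'|\le1$, the equation $f'(w)-wf(w)=h(w)-\E h(\xi)$ has a
solution with $|f|,|f'|,|f''|\le2$ \cite[Lemma 2.4]{CGS}. Inserting it in
\eqref{stein} shows that the Wasserstein distance between $W$ and $\xi$ is
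$O\bigl((n^2p(1-np)^3)^{-1/2}\bigr)$.
\end{remark}

\section{The asymptotic variance}\label{Svar2}

\begin{proof}[Proof of Theorem~\ref{T2}, variance]
Take $f(w)=w-\E W$ in \eqref{stein}. Then $f''=0$, so
\begin{equation*}
 \Var W=\E T-\Cov(U,W).
\end{equation*}
By Lemma~\ref{LT}, \eqref{U} and the Cauchy--Schwarz inequality,
$v:=(\Var W)^{1/2}$ satisfies $v^2=1+O\bigl(N^{-1/2}(1+v)\bigr)$. This forces
$v=O(1)$, and then $v^2=1+O(N^{-1/2})$. Hence
$\Var\chi=v^2\sigma^2/n^2\sim2p/\eps^5$.
\end{proof}

Both theorems are now proved.

\section{Higher moments and the Borel distribution}\label{Sborel}

Let $B$ and $B'$ be independent, with the Borel distribution
$\P(B=j)=(\gl j)^{j-1}e^{-\gl j}/j!$, $j\ge1$. This is the law of the total
progeny of a branching process with Poisson$(\gl)$ offspring, and all its
moments are finite since $\gl<1$. For $k,l\ge1$ define
\begin{equation*}
 m_k:=\E B^{k-1},\qquad P_{k,l}:=m_{k+l}-\eps m_{k+1}m_{l+1},\qquad
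 Y_k:=S_k-nm_k .
\end{equation*}
We normalize by putting
\begin{equation*}
 \tau:=\sqrt{\gl N},\qquad Z_k:=\eps^{2k}Y_k/\tau,\qquad
 \Sigma_{k,l}:=\eps^{2k+2l}\,nP_{k,l}/\tau^2 .
\end{equation*}

\begin{theorem}\label{T3}
We have $\Sigma_{k,l}\asymp1$ for $k,l\ge2$. For fixed $d\ge2$ and fixed real
$u_2,\dots,u_d$,
\begin{equation}\label{t3}
 \E\exp\Bigl(\ii\sum_{k=2}^du_kZ_k\Bigr)
 =\exp\Bigl(-\frac12\sum_{k,l=2}^d\Sigma_{k,l}u_ku_l\Bigr)+O(1/\tau).
\end{equation}
Thus, if $n^2p\to\infty$ and $n(1-np)^3\to\infty$, then
$S_k\sim\AsN(nm_k,nP_{k,k})$ jointly for $k\ge2$, and the normal
approximation has covariances $nP_{k,l}$.
\end{theorem}

In the notation of \cite[Theorems 6.1 and 7.1]{JL}, our $m_k$ and $P_{k,l}$
are the values of the polynomials $p_k$ and $P_{k,l}$ at $1/\eps$. So these
are the covariances predicted by \cite[Conjecture 5.11]{JL}.

To prove the theorem we linearize \eqref{id} and solve the resulting
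triangular system. Linear systems of this kind are familiar from the
multivariate form of Stein's method, see \cite{RR}.

Counting labelled trees with one marked and oriented edge gives the classical
formula $\sum_{h=1}^{j-1}\binom jh h^{h-1}(j-h)^{j-h-1}=2(j-1)j^{j-2}$. It
says that $(1-1/j)\P(B=j)=\frac\gl2\P(B+B'=j)$, and therefore
\begin{equation}\label{borel}
 m_k-m_{k-1}=\frac\gl2\E(B+B')^{k-1},\qquad k\ge2.
\end{equation}
Expanding, with $m_1=1$, we find the counterpart of \eqref{mean}:
\begin{equation}\label{mk}
 \eps m_k=m_{k-1}+\frac\gl2\sum_{l=1}^{k-2}\binom{k-1}lm_{l+1}m_{k-l}.
\end{equation}
Hence $m_2=1/\eps$, and $m_k\asymp\eps^{3-2k}$ for $k\ge2$. The upper bound
follows as in Lemma~\ref{Lsk}, and the lower bound from
$\eps m_k\ge(1+\gl m_2)m_{k-1}=m_{k-1}/\eps$ for $k\ge3$.

For a sequence $y=(y_1,y_2,\dots)$ and $k\ge2$, let
\begin{equation}\label{L}
 L_ky:=y_k-y_{k-1}-\gl\sum_{j=0}^{k-1}\binom{k-1}jm_{k-j}\,y_{j+1}.
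\end{equation}
The coefficient of $y_k$ here is $\eps$. Induction on $k$ thus shows that,
for sequences with $y_1=0$,
\begin{equation}\label{inv}
 |L_ky|\le\eta\,\eps^{1-2k}\ \ (2\le k\le d)
 \quad\Longrightarrow\quad
 y_k=O(\eta\,\eps^{-2k})\ \ (2\le k\le d).
\end{equation}

\begin{lemma}\label{LP}
For $k,l\ge2$ we have $P_{1,l}=0$ and
\begin{equation}\label{b}
 L_k(P_{\cdot,l})=b_{k,l}
 :=\frac\gl2\E\Bigl[(B+B')^{k-1}\bigl((B+B')^l-B^l-(B')^l\bigr)\Bigr].
\end{equation}
Moreover, $\Sigma_{k,l}\asymp1$.
\end{lemma}

\begin{proof}
First, $P_{1,l}=0$ because $\eps m_2=1$. For the sequence $y_j=m_{j+l}$, with
any $l\ge1$, the sum in \eqref{L} equals $\E[B^l(B+B')^{k-1}]$. So
$L_ky=b_{k,l}$, by \eqref{borel} and symmetry. Since $b_{k,1}=0$, linearity
gives \eqref{b}.

For $k,l\ge2$ we may write
\begin{equation}\label{poly}
 (x+z)^{k-1}\bigl((x+z)^l-x^l-z^l\bigr)=\sum_{q,r}c_{q,r}\,x^{q-1}z^{r-1},
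\end{equation}
summing over $q,r\ge2$ with $q+r=k+l+1$, where the $c_{q,r}$ are non-negative
and not all zero. Hence
$b_{k,l}=\frac\gl2\sum c_{q,r}m_qm_r\asymp\gl\eps^{4-2k-2l}$. Now \eqref{inv}
gives $P_{k,l}=O(\gl\eps^{3-2k-2l})$, while \eqref{L} and \eqref{b} give
$\eps P_{k,l}\ge b_{k,l}>0$ by induction on $k$. Thus
$\Sigma_{k,l}=\eps^{2k+2l-3}P_{k,l}/\gl\asymp1$.
\end{proof}

Below, $\OL(x)$ denotes a random variable whose absolute value has mean
$O(x)$. We shall use that $pN=\gl\eps^3$, and that $s_k$ and $nm_k$ are
$O(N\eps^{-2k})$ for $k\ge2$.

\begin{lemma}\label{LY}
For every $k\ge2$ we have $\norm{Y_k}_2=O(N^{1/2}\eps^{-2k})$ and
\begin{equation}\label{lin}
 \eps S_k-S_{k-1}-pQ_k+pR_k=L_kY+\OL(\eps^{1-2k}).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$, noting that $Y_1=0$. If the $L^2$ bound holds for
the indices $q,r\ge2$, then $S_{q,r}=S_qS_r-S_{q+r}$ and the Cauchy--Schwarz
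inequality give
\begin{equation}\label{Sqr}
 S_{q,r}=n^2m_qm_r+nm_qY_r+nm_rY_q+\OL(N\eps^{-2q-2r}).
\end{equation}
This applies to every term of $Q_k$, where $2\le q,r<k$ and $q+r=k+1$. After
substitution in the left side of \eqref{lin}, the constant terms cancel by
\eqref{mk}, and the linear terms add up to $L_kY$. The rest, including
$pR_k$, is $\OL(pN\eps^{-2k-2})$. This proves \eqref{lin}.

By \eqref{mean} and \eqref{lin}, $L_j(\E Y)=O(\eps^{1-2j})$ for
$2\le j\le k$. So $\E Y_k=O(\eps^{-2k})$ by \eqref{inv}. Since
$\Var Y_k\le s_{2k}=O(N\eps^{-4k})$ and $N\ge1$, the $L^2$ bound holds for
$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $2\le k,l\le d$ and $w_{ij}:=a_ia_j(a_i+a_j)^{k-1}$. We have
$\Delta_{ij}S_l=(a_i+a_j)^l-a_i^l-a_j^l$. By \eqref{Sqr} and Lemma~\ref{LY},
$S_{q,r}=n^2m_qm_r+\OL(N^{3/2}\eps^{-2q-2r})$ for all $q,r\ge2$. Hence
\eqref{poly} yields
\begin{equation}\label{first}
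 p\sum_{i<j}w_{ij}\Delta_{ij}Z_l
 =\frac{p\eps^{2l}}{2\tau}\sum_{q,r}c_{q,r}S_{q,r}
 =\frac{n\eps^{2l}}\tau\, b_{k,l}+\OL(\eps^{1-2k}).
\end{equation}
Likewise, $\sum_{i<j}w_{ij}(\Delta_{ij}S_l)^2$ is a fixed linear combination
of the $S_{q,r}$ with $q,r\ge2$ and $q+r=k+2l+1$. So Lemma~\ref{Lneg} yields
\begin{equation}\label{second}
 p\E\sum_{i<j}w_{ij}(\Delta_{ij}Z_l)^2
 =O\bigl(p\tau^{-2}N^2\eps^{-2k-2}\bigr)=O(\eps^{1-2k}).
\end{equation}

Let $V:=\sum_lu_lZ_l$, and for $0\le t\le1$ let $F:=e^{\ii tV}$ and
$\psi(t):=\E F$. Then
\begin{equation*}
 \Delta_{ij}F=\ii tF\sum_lu_l\Delta_{ij}Z_l
 +O\Bigl(\sum_l(\Delta_{ij}Z_l)^2\Bigr).
\end{equation*}
Insert this in \eqref{id}, and use \eqref{lin}, \eqref{first},
\eqref{second} and Lemma~\ref{LP}. We find that the sequence
\begin{equation*}
 y_k:=\E[Y_kF]-\ii t\psi(t)\sum_lu_l\frac{n\eps^{2l}}\tau P_{k,l}
\end{equation*}
has $y_1=0$ and $L_ky=O(\eps^{1-2k})$ for $2\le k\le d$. By \eqref{inv},
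$y_k=O(\eps^{-2k})$. Multiplying by $\ii u_k\eps^{2k}/\tau$ and summing over
$k$, we obtain
\begin{equation*}
 \psi'(t)=-\gamma t\psi(t)+O(1/\tau),\qquad
 \gamma:=\sum_{k,l}\Sigma_{k,l}u_ku_l=O(1).
\end{equation*}
Integrating the derivative of $e^{\gamma t^2/2}\psi(t)$ over $[0,1]$ gives
\eqref{t3}. Under the final hypotheses of the theorem $\tau\to\infty$, and
the last assertion follows by applying the continuity theorem along
subsequences on which the $\Sigma_{k,l}$ converge.
\end{proof}

\end{document}
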